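\documentclass[11pt,a4paper]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Multiwinner Rules as Apportionment Methods:\\ A Proof by One Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brill, Laslier, and Skowron showed that a Thiele rule with positive non-increasing weights acts on party-list elections as a divisor method, so that Proportional Approval Voting (PAV) acts as the D'Hondt method. We prove this theorem, with all ties, from a single inequality that compares optimal parliaments of consecutive sizes. The same inequality identifies Monroe's rule with the largest remainder method and Phragm\'en's variance rule with the Sainte-Lagu\"e method. We also shorten the proof that PAV is the only Thiele rule respecting lower quota, and we allow arbitrary real weights in doing so.
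\end{abstract}

\section{Introduction}

When a parliament is elected from party lists, the seats are often handed out one at a time, each going to the party with the strongest remaining claim. When voters may approve individual candidates, the parliament is more naturally chosen all at once, as a committee that maximizes some measure of satisfaction. A rule of the second kind can be applied to an electorate that votes along party lines, and one may ask which procedure of the first kind it then reproduces.

The main theorem of \citet[Theorem~1]{BLS} answers this question for the rules of \citet{Thiele}: positive non-increasing weights $w_1,w_2,\ldots$ reproduce the divisor method with divisors $1/w_1,1/w_2,\ldots$ \citep[see also][Theorem~11.1 and Remark~11.4]{Janson}. The theorem asserts that two \emph{sets} of outcomes are equal. Every way of breaking ties in the procedure must lead to an optimum, and every optimum must arise from some way of breaking ties.

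The shortest earlier argument that we know, which also underlies the original proof, fixes the number $h$ of seats and arranges the marginal gains of all parties in a table \citep[cf.][Section~6]{NN}. It then checks three things: the optimal seat distributions are those collecting $h$ largest entries, every run of the procedure collects such entries, and the entries of every optimal distribution can be sorted into a run, with equal entries suitably ordered.

The present paper lets the number of seats vary instead. We take an optimal parliament and an optimal parliament with one more seat, and pass one seat from the larger to the smaller. The inequality describing this exchange gives both inclusions at once. Nothing is sorted, and ties need no separate treatment. Since the table argument is itself short, the saving for the main theorem is one of steps rather than pages. It is larger for the two longest accompanying proofs of \citet{BLS}. For Monroe's rule, their three arguments by contradiction reduce to reading off a sequence of gains. For the characterization of PAV, their separate upper and lower bounds become one inequality that is symmetric in its two indices.

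The theorems are not new, and the tool has a history outside voting theory. Greedy allocation under diminishing returns is classical \citep{Fox}. Our inequality is the separable case of the exchange property of M$^\natural$-concave functions \citep{MS}, and the connection between such exchanges and greedy algorithms is known from \citet{DT}. Our contribution is to prove the apportionment theorems in this way, together with the symmetric argument for lower quota. No result from the literature is used in the proofs.

Section~\ref{sec:setting} fixes the definitions, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:conclusion} concludes.

\section{Apportionment Methods and Multiwinner Rules}
\label{sec:setting}

\subsection{Apportionment Methods}

An \emph{instance} $(v,h)$ consists of positive integer vote counts $v_1,\ldots,v_p$ for parties $P_1,\ldots,P_p$ and a number $h\ge1$ of seats. We write $v_+=\sum_i v_i$ and call $q_i=v_ih/v_+$ the \emph{quota} of $P_i$. A \emph{distribution} is a vector $x$ of $p$ non-negative integers, its \emph{size} is $\sum_i x_i$, and $e_i$ denotes the $i$-th unit vector. An \emph{apportionment method} returns a nonempty set of distributions of size $h$. It \emph{respects lower quota} if $x_i\ge\lfloor q_i\rfloor$ for every returned $x$ and every $i$. The following methods return the outcomes of all possible ways of breaking ties.

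\begin{definition}[Divisor method]
Let $0<d(0)\le d(1)\le\cdots$. Starting from $s=0$, the \emph{divisor method} for $d$ replaces $s$ by $s+e_i$, where $i$ maximizes $v_i/d(s_i)$, until $h$ seats are assigned. The sequence $(1,2,3,\ldots)$ gives the \emph{D'Hondt method}, and $(1,3,5,\ldots)$ gives the \emph{Sainte-Lagu\"e method}.
\end{definition}

\begin{definition}[Largest remainder method]
Each party $P_i$ receives $\lfloor q_i\rfloor$ seats. The seats left over go, one each, to the parties with the largest remainders $r_i=q_i-\lfloor q_i\rfloor$.
\end{definition}

\subsection{Approval-Based Multiwinner Rules}

In a multiwinner election, each of $n$ voters approves a set of candidates, and a rule selects one or more committees of $k$ candidates.

\begin{definition}[Thiele rules]
Let $w=(w_1,w_2,\ldots)$ be a real sequence. A voter who approves $j$ members of a committee contributes $w_1+\cdots+w_j$ to its score, and \emph{$w$-Thiele} selects the committees of highest score. \emph{PAV} is the case $w_j=1/j$.
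\end{definition}

\begin{definition}[Monroe's rule]
Suppose that $k$ divides $n$, and assign the voters to the members of a committee so that each member receives $n/k$ voters. The score of the committee is the largest possible number of voters assigned to a member whom they approve. \emph{Monroe's rule} selects the committees of highest score.
\end{definition}

\begin{definition}[Phragm\'en's variance rule]
Each committee member carries one unit of load, to be divided among the voters approving that member. The rule \emph{var-Phragm\'en} selects the committees for which the sum of the squared total loads of the voters can be made smallest.
\end{definition}

Following \citet{BLS}, we turn an instance $(v,h)$ into an election with $k=h$, in which party $P_i$ has $h$ candidates and $v_i$ voters who approve exactly these candidates. Counting the members of each party in a committee gives a distribution of size $h$, and every such distribution occurs. A rule \emph{induces} the apportionment method that returns the distributions of its winning committees. For example, the method induced by $w$-Thiele returns the distributions of size $h$ that maximize
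\begin{equation}\label{eq:thiele}
\sum_{i=1}^p v_i\,(w_1+\cdots+w_{x_i}).
\end{equation}

\section{Apportionment Via One Exchange}
\label{sec:proofs}

\subsection{Thiele Rules as Extensions of Divisor Methods}

Suppose that the $j$-th seat of party $P_i$ yields a real \emph{gain} $g_i(j)$, and let
\[
u(x)=\sum_{i=1}^p\sum_{j=1}^{x_i}g_i(j).
\]
A distribution is \emph{optimal} if it maximizes $u$ among the distributions of its size. A step from $s$ to $s+e_i$ is \emph{greedy} if $i$ maximizes $g_i(s_i+1)$ or, equivalently, $u(s+e_i)$.

\begin{proposition}\label{prop:exchange}
If $g_i(1)\ge g_i(2)\ge\cdots$ for every $i$, then the optimal distributions are exactly those that can be reached from $0$ by greedy steps.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be any optimal distributions of sizes $t$ and $t+1$. Some $i$ has $x_i<y_i$. Then $g_i(x_i+1)\ge g_i(y_i)$, that is,
\[
u(x+e_i)+u(y-e_i)\;\ge\;u(y)+u(x).
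\]
By optimality, neither term on the left exceeds its counterpart on the right, so $x+e_i$ and $y-e_i$ are both optimal. As $x+e_i$ is optimal, so is the result of every greedy step from $x$. As $y$ is optimal, the step to $y$ from the optimal distribution $y-e_i$ is greedy. The claim follows by induction on the size, the only distribution of size zero being $0$.
\end{proof}

The main theorem is a special case.

\begin{theorem}\label{thm:main}
If $w_1\ge w_2\ge\cdots>0$, then $w$-Thiele induces the divisor method with $d(s)=1/w_{s+1}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:exchange} to $g_i(j)=v_iw_j$. Then $u$ is the score~\eqref{eq:thiele}, and a greedy step selects a party maximizing $v_iw_{s_i+1}=v_i/d(s_i)$.
\end{proof}

\begin{corollary}
PAV induces the D'Hondt method.
\end{corollary}

The next example shows the exchange in the presence of ties.

\begin{example}
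Take PAV and $v=(3,2,1)$. The distribution $x=(3,1,0)$ is one of three optima for four seats, with score $7.5$, and $y=(2,2,1)$ is one of three optima for five seats, with score $8.5$. Here $y$ does not extend $x$. Passing the seat of $P_3$ from $y$ to $x$ produces the optimum $(3,1,1)$, which extends $x$, and the optimum $(2,2,0)$, which $y$ extends.
\end{example}

\subsection{Proportional Approval Voting and Lower Quota}

We next prove the characterization of PAV due to \citet[Theorem~2]{BLS}, a counterpart of the characterization of the D'Hondt method by \citet[Proposition~6.4]{BY}. Nothing is assumed about the signs or the order of the weights.\footnote{The instances in the proof are modeled on those of \citet{BLS}, whose two families are the cases $(a,b)=(1,j)$ and $(a,b)=(j,1)$; \citet{ABC} use similar profiles. The original proof values the last seat of $P_1$ as if this party received exactly its lower quota. That is justified once the weights are known to decrease, which our first paragraph establishes.}

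\begin{theorem}\label{thm:quota}
Let $w$ be any real sequence. The method induced by $w$-Thiele respects lower quota if and only if $w_1>0$ and $w_j=w_1/j$ for all $j$.
\end{theorem}

\begin{proof}
Suppose that lower quota is respected. For $v=(1,1)$ and $h=2j$, the only winner is then $(j,j)$. It beats $(j+1,j-1)$, so $w_j>w_{j+1}$.

Given integers $a,b\ge1$ and $Z\ge2$, let $P_1$ have $Za$ votes, let $Z$ further parties have $Zb-1$ votes each, and let $h=a+Zb-1$. Then $q_1=a$, so a winner $x$ has $x_1\ge a$. This leaves fewer than $Zb$ seats for the other parties, and one of them, say $P_\ell$, has $x_\ell<b$. The weights decrease, and moving a seat from $P_1$ to $P_\ell$ cannot raise the score, so
\[
Za\,w_a\;\ge\;Za\,w_{x_1}\;\ge\;(Zb-1)\,w_{x_\ell+1}\;\ge\;(Zb-1)\,w_b.
\]
Dividing by $Z$ and letting $Z\to\infty$ gives $aw_a\ge bw_b$. Since $a$ and $b$ are arbitrary, $jw_j$ is constant. Finally, $w_1>w_2=w_1/2$ gives $w_1>0$.

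Conversely, let $w_j=w_1/j$ with $w_1>0$. If a distribution $x$ of size $h$ has $x_i+1\le q_i$, then some $\ell$ has $x_\ell>q_\ell$, and $v_i/(x_i+1)\ge v_+/h>v_\ell/x_\ell$. Moving a seat from $P_\ell$ to $P_i$ raises the score, so $x$ is not a winner.
\end{proof}

\subsection{Monroe's Rule as an Extension of the Largest Remainder Method}

Proposition~\ref{prop:exchange} does not require the gains to be proportional to the votes. It therefore also gives Theorem~4 of \citet{BLS}.\footnote{The objective below equals $h-\frac12\sum_i|x_i-q_i|$. That the largest remainder method minimizes this distance is well known; see \citet[Corollary~6.5]{NN}, who also read the method off the marginal changes of the objective.}

\begin{theorem}\label{thm:monroe}
On instances in which $h$ divides $v_+$, Monroe's rule induces the largest remainder method.
\end{theorem}

\begin{proof}
Under a distribution $x$, at most $\min(v_i,\,x_iv_+/h)$ voters of $P_i$ can be assigned to members of their party. All these bounds are attained by making such assignments first and filling the vacant places arbitrarily. The rule thus maximizes $\sum_i\min(q_i,x_i)$, which is $u(x)$ for the non-increasing gains
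\[
\bigl(g_i(1),g_i(2),\ldots\bigr)=\bigl(\underbrace{1,\ldots,1}_{\lfloor q_i\rfloor},\,r_i,\,0,\,0,\ldots\bigr).
\]
Greedy steps first collect all the ones, which leaves $m=\sum_i r_i$ seats. Since every $r_i<1$, at least $m$ remainders are positive. The last $m$ steps therefore collect $m$ largest remainders, with ties broken arbitrarily. This is the largest remainder method, and Proposition~\ref{prop:exchange} completes the proof.
\end{proof}

\subsection{Phragm\'en's Variance Rule as an Extension of the Sainte-Lagu\"e Method}

\citet[Theorem~5]{BLS} deduce our last theorem from the classical least-squares characterization of the Sainte-Lagu\"e method. Here it is one more choice of gains.\footnote{Their Theorem~3, on the rule that minimizes the \emph{maximal} load, cannot be read as an equality of sets of outcomes. For $v=(1,1,1)$ and $h=4$, the distribution $(2,2,0)$ minimizes the maximal load, but the D'Hondt method returns only the permutations of $(2,1,1)$.}

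\begin{theorem}\label{thm:var}
The rule var-Phragm\'en induces the Sainte-Lagu\"e method.
\end{theorem}

\begin{proof}
The $v_i$ voters of $P_i$ share a load of $x_i$. The sum of their squared loads is smallest when they share equally, and it then equals $x_i^2/v_i=\sum_{j=1}^{x_i}(2j-1)/v_i$. The rule thus maximizes $u$ for the decreasing gains $g_i(j)=-(2j-1)/v_i$. A greedy step selects a party maximizing $v_i/(2s_i+1)$, and Proposition~\ref{prop:exchange} applies.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

On party lists, Thiele rules with non-increasing weights, Monroe's rule, and Phragm\'en's variance rule all maximize a sum of diminishing gains. One exchange between parliaments of consecutive sizes shows that the optima of such a sum are exactly the outcomes of assigning seats one at a time. For Thiele rules and for Phragm\'en's rule, the gains do not depend on $h$, and the resulting procedure is a divisor method. For Monroe's rule they depend on $h$ through the quotas, which is how the same argument yields a method of a different kind.

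\end{document}
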